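\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bZero}{\boldsymbol{0}}
\newcommand{\veps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{A short proof of the asymptotic optimality of GRAND with First-Fit
in an infinite server system with packing constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Customers of several types arrive as Poisson flows to an infinite row of servers, which they share subject to packing constraints. The mean number $r$ of customers is large, and performance is measured by the steady-state rank $U$ of the last occupied server. Stolyar proved that the algorithms GRAND($aZ$) and GRAND($Z^p$), with empty servers chosen by First-Fit, asymptotically minimize $U/r$. His two proofs are different, and each builds on an earlier paper about the system without ranks.

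We give one short, self-contained proof for both algorithms. It uses no fluid limits. A single stationary drift identity bounds the mean imbalance between arrival and departure rates, and this imbalance controls both the position of the process and its speed. The proof also gives a smaller error term for GRAND($aZ$) and a wider range of $p$ for GRAND($Z^p$).
\end{abstract}

\section{Introduction}

\subsection{Motivation and main results (informally)}

The system studied here models a data center, in which virtual machines (customers) are packed into physical machines (servers) numbered $1,2,\ldots$. A customer is assigned to a server on arrival and remains there until its service ends. Let $Z$ be the number of customers, $Q$ the number of occupied servers, and $U\ge Q$ the largest rank of an occupied server. When the mean $r$ of $Z$ is large, no algorithm can bring $Q/r$ below the value $q^*$ of a certain linear program. The question is whether a simple algorithm can bring even $U/r$ down to $q^*$.

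The Greedy-Random (GRAND) algorithm of Stolyar and Zhong \cite{SZ15,SZ21} chooses uniformly among the occupied servers in which the new customer fits and an additional pool of about $aZ$, or about $Z^p$, empty servers. The suffix FF (First-Fit) means that when an empty server is called for, the one of smallest rank is used. The main results of Stolyar \cite{St24} are that, in steady state,
\begin{align}
(U-q^{*,a}r)/r^{1/2+\veps}&\Rightarrow 0
&&\text{under GRAND($aZ$)-FF, for all $\veps>0$}, \label{eq-intro-az}\\
U/r&\Rightarrow q^*
&&\text{under GRAND($Z^p$)-FF, for $1-1/(8\kappa)<p<1$}. \label{eq-intro-zp}
\end{align}
Here $q^{*,a}\to q^*$ as $a\downarrow0$, and $\kappa-1$ is the largest number of customers that a server can hold.

We derive both statements from one estimate, Theorem~\ref{th-main}. Its proof revolves around the \emph{imbalance} $\Delta$, which adds up, over all pairs of neighboring server configurations, the absolute difference between the rates of the two opposite transitions. For GRAND($aZ$) the steps are as follows.
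\begin{itemize}
\item[(i)] Every state lies within distance $O(\Delta)$ of the equilibrium point. This is a deterministic inequality.
\item[(ii)] In steady state $\E\Delta=O(\sqrt r)$, because a sum of log-factorials has zero mean drift.
\item[(iii)] The drift of the state is also $O(\Delta)$, so in time $T\ge1$ the process moves only $O(T\sqrt r)$ on average. A time $T=O(\log r)$ suffices for all servers to empty once, and after that First-Fit keeps $U$ below the running maximum of $Q$.
\end{itemize}
For GRAND($Z^p$) the same bounds hold up to powers of $r^{1-p}$. As a by-product, the error in \eqref{eq-intro-az} is reduced to order $\sqrt r\log r$, and \eqref{eq-intro-zp} is extended to $p>1-1/(2\kappa+2)$.

\subsection{Previous work}

The closest work is \cite{St24}, and we know of no other proof of \eqref{eq-intro-az} or \eqref{eq-intro-zp}. There, \eqref{eq-intro-az} starts from the steady-state convergence theorem of \cite{SZ15}, itself proved through fluid limits. That theorem is then sharpened by strong approximation of Poisson processes, local fluid limits, stability of a linearized differential equation, and an iteration over subintervals modeled on \cite{SY12}. For \eqref{eq-intro-zp}, the paper takes over the high-probability bounds, the auxiliary process and the drift estimates of \cite[Sections 5.1--5.3]{SZ21}, and extends the last part of that argument. Lemmas~\ref{lem-distance} and \ref{lem-imbalance} below replace all of this. No result of these papers is assumed.

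Several ideas are borrowed. The product-form equilibrium, and the use of entropy as a Lyapunov function for GRAND, are due to \cite{SZ15,SZ21}. The idea of waiting until every initially occupied server has emptied comes from \cite{St24}, where it is formulated as a criterion for general algorithms and traced to Aldous's study \cite{Al86} of the ranked M/M/$\infty$ queue. We prove directly the case that we need.

Our test function is, up to a constant, minus the logarithm of a product of Poisson probabilities. This discrete form of entropy is familiar in the theory of reaction networks \cite{ACGW15}. Lemma~\ref{lem-distance} is a quantitative version of the classical uniqueness argument for balanced equilibria \cite{HJ72}; see \cite{DFT17} for estimates in the same spirit. Setting a stationary mean drift to zero is a standard method in queueing \cite{ES12}, and bounding entropy production by differences of square roots is standard for particle systems \cite{KL99}. Our contribution is to combine these so that a first-moment bound at a single time is enough.

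\subsection{Basic notation used throughout the paper}

Vectors are in bold, $\be_i$ is the $i$-th unit vector, and $\|\cdot\|$ is the $\ell_1$ norm. The symbol $\Rightarrow$ stands for convergence in distribution as $r\to\infty$, and $0\log0=0$. The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on the packing constraints and on $\lambda_i,\mu_i,a,p$, but never on $r$ or on the state. We always take $r\ge3$.

\subsection{Layout of the rest of the paper}

Sections~\ref{sec-model} and \ref{sec-results} contain the model and the statements. Section~\ref{sec-ff} deals with First-Fit, and is the only place where its rule is used. Theorem~\ref{th-main} is proved in Section~\ref{sec-proof}, and the two results of \cite{St24} are deduced in Section~\ref{sec-deduce}. Section~\ref{sec-discussion} has closing remarks.

\section{Model}
\label{sec-model}

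There are finitely many customer types $i$. Type $i$ arrives as a Poisson process of rate $\lambda_i r$ and has exponential service times of rate $\mu_i$. All arrival processes and service times are independent. We put $\rho_i=\lambda_i/\mu_i>0$ and normalize $r$ so that $\sum_i\rho_i=1$.

The servers have ranks $\ell=1,2,\ldots$. The \emph{configuration} of a server is the vector $\bk=(k_i)$ that counts its customers by type. The feasible configurations form a finite set $\bar\ck$ of non-negative integer vectors. This set contains every $\be_i$, and it contains $\bk-\be_i$ whenever it contains $\bk$ and $k_i\ge1$. Let
\[
\ck=\bar\ck\setminus\{\bZero\},\qquad \kappa=1+\max_{\bk\in\ck}\sum_i k_i\ \ge 2 .
\]
An arriving customer is put at once into a server whose configuration remains feasible, and is never moved. Sharing a server has no effect on service times.

For $\bk\in\ck$, let $X_{\bk}$ be the number of servers in configuration $\bk$, and set
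\[
Y_i=\sum_{\bk\in\ck}k_iX_{\bk},\qquad Z=\sum_iY_i,\qquad Q=\sum_{\bk\in\ck}X_{\bk}\le Z .
\]
Let $U\ge Q$ be the largest rank of an occupied server, with $U=0$ in the empty system.

When placement decisions depend only on the current configurations of the servers, these configurations form a countable Markov chain. The $Y_i$ evolve as independent M/M/$\infty$ queues. Hence the empty state is reached from every state and has finite mean return time, so the chain has a unique stationary distribution. Under it, $Y_i$ is Poisson with mean $\rho_ir$ and $Z$ is Poisson with mean $r$. We write $U^r(\infty)$ for the steady-state value of $U$. In the proofs we omit $r$ from the notation, and all probabilities and expectations refer to the stationary process.

\section{Main results}
\label{sec-results}

It is convenient to regard the two algorithms as members of one family.

\begin{definition}[GRAND($aZ^p$)-FF algorithm]
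Fix $a>0$ and $0<p\le1$. Let
\[
X_{\bZero}=\max\{1,\lceil aZ^p\rceil\},\qquad
X_{(i)}=\sum_{\bk\in\bar\ck:\ \bk+\be_i\in\ck}X_{\bk}\ \ge X_{\bZero}.
\]
Each occupied server that has room for an arriving type-$i$ customer receives it with probability $1/X_{(i)}$. With the remaining probability $X_{\bZero}/X_{(i)}$, the customer goes to the empty server of smallest rank.
\end{definition}

The cases $p=1$ and $a=1$ are the algorithms GRAND($aZ$)-FF and GRAND($Z^p$)-FF of \cite{St24}. The maximum with $1$ matters only when $Z=0$, and then the customer takes server $1$ under either definition.

Consider the compact polytope
\[
\cx=\Big\{\bx\in\R_+^{\ck}:\ \sum_{\bk\in\ck}k_ix_{\bk}=\rho_i\ \text{ for all } i\Big\},
\qquad\text{and let}\qquad q^*=\min_{\bx\in\cx}\sum_{\bk\in\ck}x_{\bk}.
\]
For $a>0$, let $\bx^{*,a}$ be the minimizer on $\cx$ of the strictly convex function
\[
F_a(\bx)=\sum_{\bk\in\ck}x_{\bk}\log\frac{x_{\bk}\prod_ik_i!}{ea},
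\qquad\text{and let}\qquad q^{*,a}=\sum_{\bk\in\ck}x^{*,a}_{\bk}.
\]
(In \cite{St24} this function is divided by $-\log a$. Omitting that factor leaves the minimizer unchanged for $a<1$, and makes the definition valid for all $a>0$.)

The next two theorems contain the main results of \cite{St24}.

\begin{thm}
\label{th-az}
Under GRAND($aZ$)-FF with fixed $a>0$, for every $\veps>0$,
\[
|U^r(\infty)-q^{*,a}r|/r^{1/2+\veps}\Rightarrow0 .
\]
\end{thm}

\begin{thm}
\label{th-zp}
Let $1-1/(2\kappa+2)<p<1$, which holds in particular if $1-1/(8\kappa)<p<1$. Under GRAND($Z^p$)-FF,
\[
U^r(\infty)/r\Rightarrow q^* .
\]
Moreover, under any placement algorithm, $\min\{0,U^r(\infty)-q^*r\}/r^{1/2+\veps}\Rightarrow0$ for every $\veps>0$.
\end{thm}

To state the estimate behind both theorems, put
\[
a_r=ar^{p-1},\qquad \xi(r)=a_r^{-\kappa-1}\sqrt r\,\log r .
\]
Thus $a_rr$ is the typical value of $X_{\bZero}$. Since $a_r\le a$, a higher power of $1/a_r$ dominates a lower one up to a constant; we use this without comment.

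\begin{thm}
\label{th-main}
Under GRAND($aZ^p$)-FF, for all $r\ge3$ and $0<s\le r$,
\[
\pr\big\{|U^r(\infty)-q^{*,a_r}r|>s\big\}\le C\,\xi(r)/s .
\]
\end{thm}

\section{Combination of GRAND with First-Fit}
\label{sec-ff}

\begin{lem}
\label{lem-ff}
There is a constant $C_1>0$, independent of $r$, such that for $T=C_1a_r^{1-\kappa}\log r$,
\[
\pr\Big\{U(T)>\max_{0\le t\le T}Q(t)\ \text{ and }\ \min_{0\le t\le T}Z(t)\ge r/2\Big\}\le 2/r .
\]
\end{lem}

\begin{proof}
Let $\tau_\ell$ be the first time $t\ge0$ at which server $\ell$ is empty or $Z(t)<r/2$. If First-Fit takes the empty server $\ell$ at time $t$, then $Q(t)\ge\ell$. So, on the event in the lemma, server $\ell=U(T)$ has been occupied throughout $[0,T]$, and $\tau_\ell>T$. It therefore suffices to bound $\sum_\ell\pr\{\tau_\ell>T\}$.

Let $n(t)$ be the number of customers in server $\ell$. Before $\tau_\ell$ we have $X_{\bZero}\ge a_rr/2$. Hence $n$ goes up at rate at most $\theta=2\sum_i\lambda_i/a_r$, and down at rate at least $\mu=\min_i\mu_i$. Put
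\[
\gamma=\min\{1/2,\ \mu/(2\theta)\}\ge ca_r,\qquad \alpha=\mu\gamma^{\kappa-1}/4,\qquad \phi(n)=1-\gamma^n .
\]
Before $\tau_\ell$, the drift of $\phi(n(t))$ is at most
\[
\theta(\gamma^n-\gamma^{n+1})-\mu(\gamma^{n-1}-\gamma^n)
=(1-\gamma)\gamma^{n-1}(\theta\gamma-\mu)\le-\alpha\le-\alpha\phi(n).
\]
Thus $e^{\alpha t}\phi(n(t))$, stopped at $\tau_\ell$, is a non-negative supermartingale. Since $\phi(0)=0$ and $1/2\le\phi(n)\le1$ for $n\ge1$,
\[
\pr\{\tau_\ell>T\}\le2e^{-\alpha T}\,\pr\{\text{server $\ell$ is occupied at time }0\}.
\]
The sum over $\ell$ is at most $2e^{-\alpha T}\E Q\le2re^{-\alpha T}$. As $\alpha\ge ca_r^{\kappa-1}$, we can choose $C_1$ so that $\alpha T\ge2\log r$.
\end{proof}

\section{Proof of Theorem~\ref{th-main}}
\label{sec-proof}

\subsection{Initial steps and general proof structure}

Write $\bX=(X_{\bk},\ \bk\in\bar\ck)$, including the coordinate $X_{\bZero}$. An \emph{edge} is a pair $(\bk,i)$ with $\bk\in\ck$ and $k_i\ge1$. Along this edge, arrivals turn a server from $\bk-\be_i$ into $\bk$, and departures do the reverse, at the respective rates
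\[
A_{\bk i}=\lambda_ir\,\frac{X_{\bk-\be_i}}{X_{(i)}},\qquad D_{\bk i}=\mu_ik_iX_{\bk}.
\]
So $\bX(\cdot)$ is a Markov chain; let $\cl$ be its generator. Define the imbalance
\[
\Delta=1+\sum_{(\bk,i)}|A_{\bk i}-D_{\bk i}| .
\]
We shall bound the distance from equilibrium by $\Delta$, then bound $\E\Delta$, and finally apply Lemma~\ref{lem-ff}.

\paragraph{The equilibrium point.}
Let $w_{\bk}=rx^{*,a_r}_{\bk}$ for $\bk\in\ck$ and $w_{\bZero}=a_rr$. Form $w_{(i)}$ from $\bw$ as $X_{(i)}$ is formed from $\bX$. Note that $\sum_{\bk}k_iw_{\bk}=\rho_ir$ and $\|\bw\|\le Cr$.

The polytope $\cx$ contains a strictly positive point: give a small mass to every $\bk\in\ck$ and make up the rest with the $\be_i$. As $x\log x$ has slope $-\infty$ at $0$, the minimizer $\bx^{*,a_r}$ is strictly positive too. The Lagrange conditions then give $w_{\bk}=w_{\bZero}\prod_i(z_i^{k_i}/k_i!)$ for some $z_i>0$. Hence $k_iw_{\bk}=z_iw_{\bk-\be_i}$ on every edge, and summing over $\bk$ gives $\rho_ir=z_iw_{(i)}$. That is,
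\[
\mu_ik_iw_{\bk}=\lambda_ir\,w_{\bk-\be_i}/w_{(i)} .
\]
We use this balance equation in the following form. With $\sigma_i=\log(w_{(i)}/X_{(i)})$, for all $x,y>0$,
\begin{equation}
\label{eq-balance}
\log\frac{x}{w_{\bk}}-\log\frac{y}{w_{\bk-\be_i}}
=\log\frac{\mu_ik_i\,x}{\lambda_ir\,y/X_{(i)}}+\sigma_i .
\end{equation}

\paragraph{Two functions of the customer counts.}
Let
\[
R=1+\sum_i|Y_i-\rho_ir|,\qquad G=\max\{1,\ w_{\bZero}/X_{\bZero}\}.
\]
Summing over the edges of type $i$ gives $\sum_{\bk}(A_{\bk i}-D_{\bk i})=\mu_i(\rho_ir-Y_i)$. Also $|x^p-1|\le|x-1|$ for $x\ge0$. Therefore
\begin{equation}
\label{eq-R}
|Z-r|\le R\le C\Delta,\qquad |X_{\bZero}-w_{\bZero}|\le1+a_r|Z-r|\le CR .
\end{equation}
The numbers $X_{\bZero},w_{\bZero},X_{(i)},w_{(i)}$ are all at least $a_rr/G$. So $|\log(x/y)|\le|x-y|/\min\{x,y\}$ yields
\begin{equation}
\label{eq-logs}
|\sigma_i|\le\frac{G\,\|\bX-\bw\|}{a_rr},\qquad
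\Big|\log\frac{X_{\bZero}}{w_{\bZero}}\Big|\le\frac{CGR}{a_rr}.
\end{equation}
We have $G\le2$ when $Z\ge r/2$, and $G\le Cr$ always. The Poisson bound $\pr\{Z<r/2\}\le e^{-r/8}$ thus gives $\E G^8\le C$. Poisson moments give $\E R^4\le Cr^2$ and $\E(r+Z)^4\le Cr^4$. By H\"older's inequality,
\begin{equation}
\label{eq-moments}
\E G\le C,\qquad \E\big[(r+Z)G^2R^2\big]\le Cr^2 .
\end{equation}

\subsection{Imbalance and distance from equilibrium}

\begin{lem}
\label{lem-distance}
In every state, $\|\bX-\bw\|\le C\Delta/a_r$.
\end{lem}

\begin{proof}
We always have $\|\bX-\bw\|\le C(r+Z)\le C(r+\Delta)$. So we may assume $\Delta\le\delta a_rr$, for a small constant $\delta>0$ of our choice. By \eqref{eq-R}, if $\delta$ is small then $r/2\le Z\le2r$. Consequently $G\le2$, $X_{\bZero}\ge a_rr/2$ and $\|\bX\|\le Cr$. On every edge, then,
\[
A_{\bk i}\ge cX_{\bk-\be_i},\qquad
\mu_ik_iX_{\bk}=D_{\bk i}\ge cX_{\bk-\be_i}-\delta a_rr,
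\]
with $c$ independent of $\delta$. Start from $X_{\bZero}$ and use induction on $\sum_ik_i$, which takes at most $\kappa-1$ steps. For small enough $\delta$, we find that all $X_{\bk}$, $A_{\bk i}$ and $D_{\bk i}$ are at least $ca_rr$. It follows that $|\log(D_{\bk i}/A_{\bk i})|\le C\Delta/(a_rr)$.

Put $u_{\bk}=\log(X_{\bk}/w_{\bk})$. By \eqref{eq-balance},
\[
u_{\bk}-u_{\bk-\be_i}=\sigma_i+\log(D_{\bk i}/A_{\bk i}),
\]
and $|u_{\bZero}|\le C\Delta/(a_rr)$ by \eqref{eq-R} and \eqref{eq-logs}. Adding along an increasing path from $\bZero$ to $\bk$ gives
\[
\Big|u_{\bk}-\sum_ik_i\sigma_i\Big|\le\frac{C\Delta}{a_rr},\qquad \bk\in\bar\ck .
\]
Hence, using \eqref{eq-R} and \eqref{eq-logs} once more,
\[
\sum_{\bk\in\bar\ck}(X_{\bk}-w_{\bk})u_{\bk}
\le\sum_i(Y_i-\rho_ir)\sigma_i+\frac{C\Delta\|\bX-\bw\|}{a_rr}
\le\frac{C\Delta\|\bX-\bw\|}{a_rr}.
\]
The left side is at least $c\|\bX-\bw\|^2/r$, because $(x-y)\log(x/y)\ge(x-y)^2/\max\{x,y\}$. The lemma follows.
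\end{proof}

\subsection{Imbalance in steady state}

\begin{lem}
\label{lem-imbalance}
$\E\Delta\le C\sqrt r/a_r^2$.
\end{lem}

\begin{proof}
Consider the test function
\[
H(\bX)=\sum_{\bk\in\ck}\log\frac{X_{\bk}!}{w_{\bk}^{X_{\bk}}}.
\]
For fixed $r$, both $|H|$ and the total jump rate are bounded by polynomials in $Z$, which has all moments. So the stationary equations, multiplied by $H$ and summed, converge absolutely and give $\E\,\cl H=0$.

Fix an edge $(\bk,i)$, write $A,D$ for its two rates, and put
\[
A'=A+\frac{\lambda_ir}{X_{(i)}},\qquad D'=D+\mu_ik_i,\qquad
g=\sigma_i+\mathbf 1\{\bk=\be_i\}\log\frac{X_{\bZero}}{w_{\bZero}}.
\]
If $\bk\ne\be_i$, then by \eqref{eq-balance} an arrival and a departure along this edge change $H$ by, respectively,
\begin{align*}
\log\frac{X_{\bk}+1}{w_{\bk}}-\log\frac{X_{\bk-\be_i}}{w_{\bk-\be_i}}&=\log\frac{D'}{A}+g,\\
\log\frac{X_{\bk-\be_i}+1}{w_{\bk-\be_i}}-\log\frac{X_{\bk}}{w_{\bk}}&=\log\frac{A'}{D}-g .
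\end{align*}
If $\bk=\be_i$, the terms indexed by $\bk-\be_i$ are absent from the left sides. Then \eqref{eq-balance} with $y=X_{\bZero}$ shows that the changes are $\log(D'/A)+g$ and $\log(A/D)-g\le\log(A'/D)-g$. Thus
\begin{equation}
\label{eq-drift}
\cl H\le\sum_{\text{edges}}\Big[A\log\frac{D'}{A}+D\log\frac{A'}{D}\Big]+\sum_{\text{edges}}(A-D)g,
\end{equation}
where the term of a transition with rate zero is read as zero.

For the first sum we use $\log v\le2(\sqrt v-1)$, in the form
\[
x\log(y/x)\le y-x-(\sqrt y-\sqrt x)^2,\qquad x\ge0,\ y>0 .
\]
Apply this to both terms of a bracket and discard the second square. The bracket is at most
\[
(D'-D)+(A'-A)-(\sqrt{D'}-\sqrt A)^2\le\frac{CG}{a_r}-\frac{c\,(D'-A)^2}{r+Z},
\]
because $X_{(i)}\ge a_rr/G$ and $A+D'\le C(r+Z)$. Since $\Delta^2\le C+C\sum_{\text{edges}}(D'-A)^2$, the first sum in \eqref{eq-drift} is at most $CG/a_r-c\Delta^2/(r+Z)$.

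By \eqref{eq-logs} and Lemma~\ref{lem-distance}, the second sum in \eqref{eq-drift} is
\[
\sum_i\mu_i(\rho_ir-Y_i)\sigma_i+\log\frac{X_{\bZero}}{w_{\bZero}}\sum_i(A_{\be_i i}-D_{\be_i i})
\le\frac{CGR\Delta}{a_r^2r}.
\]
The arithmetic--geometric mean inequality lets us absorb the factor $\Delta$ here into half of the negative term $-c\Delta^2/(r+Z)$. We obtain, in every state,
\[
\cl H\le-\frac{c\,\Delta^2}{r+Z}+\frac{CG}{a_r}+\frac{C(r+Z)G^2R^2}{a_r^4r^2}.
\]
Taking expectations and using \eqref{eq-moments} gives $\E[\Delta^2/(r+Z)]\le C/a_r^4$. Since $\E(r+Z)=2r$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th-main}}

Take $T=C_1a_r^{1-\kappa}\log r$ from Lemma~\ref{lem-ff}, and note that $T\ge c/a_r\ge c$. Let
\[
S=\max_{0\le t\le T}\ \sum_{\bk\in\ck}|X_{\bk}(t)-w_{\bk}| .
\]
For $\bk\in\ck$, write
\[
X_{\bk}(t)=X_{\bk}(0)+\int_0^t(\cl X_{\bk})(v)\,dv+M_{\bk}(t),
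\]
where $M_{\bk}$ is a martingale. The drift $\cl X_{\bk}$ is a signed sum of the differences $A-D$ over the edges that meet $\bk$, so $|\cl X_{\bk}|\le\Delta$. The jumps of $X_{\bk}$ have size one and mean rate at most $2r\sum_i\lambda_i$, so $\E M_{\bk}(T)^2\le CrT$. Stationarity, Doob's inequality and Lemmas~\ref{lem-distance} and \ref{lem-imbalance} now give
\[
\E S\le C\Big(\frac{\E\Delta}{a_r}+T\,\E\Delta+\sqrt{rT}\Big)\le\frac{CT\sqrt r}{a_r^2}\le C\xi(r).
\]

Let $0<s\le r$. If $S\le s/(2\kappa)$, then throughout $[0,T]$ we have $|Q(t)-q^{*,a_r}r|\le s$ and $|Z(t)-r|\le\kappa S\le r/2$. If, in addition, the event in Lemma~\ref{lem-ff} does not occur, then
\[
q^{*,a_r}r-s\le Q(T)\le U(T)\le\max_{0\le t\le T}Q(t)\le q^{*,a_r}r+s .
\]
As $U(T)$ is distributed as $U^r(\infty)$, Markov's inequality gives
\[
\pr\big\{|U^r(\infty)-q^{*,a_r}r|>s\big\}\le\frac{2\kappa\,\E S}{s}+\frac2r\le\frac{C\xi(r)}{s}.
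\]
This proves Theorem~\ref{th-main}. \hfill$\Box$

\section{Proofs of Theorems~\ref{th-az} and \ref{th-zp}}
\label{sec-deduce}

\begin{proof}[Proof of Theorem~\ref{th-az}]
Here $p=1$, so $a_r=a$ and $\xi(r)\le C\sqrt r\log r$. We may assume $\veps<1/2$. Apply Theorem~\ref{th-main} with $s=\delta r^{1/2+\veps}$, for any fixed $0<\delta\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-zp}]
Here $a=1$, so $a_r=r^{p-1}\to0$ and
\[
\xi(r)/r=r^{(\kappa+1)(1-p)-1/2}\log r\to0 .
\]
Theorem~\ref{th-main} with $s=\delta r$, $0<\delta\le1$, gives $U^r(\infty)/r-q^{*,a_r}\Rightarrow0$. The difference $F_{a_r}(\bx)-|\log a_r|\sum_{\bk}x_{\bk}$ does not depend on $r$ and is bounded on $\cx$. Hence $0\le q^{*,a_r}-q^*\le C/|\log a_r|\to0$, which proves the first claim.

For the second claim, linear programming duality provides numbers $\eta_i$ with $\sum_i\rho_i\eta_i=q^*$ and $\sum_ik_i\eta_i\le1$ for all $\bk\in\ck$. Under any algorithm, therefore, $U\ge Q\ge\sum_i\eta_iY_i$. The last sum has mean $q^*r$ and variance at most $Cr$, so Chebyshev's inequality applies.
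\end{proof}

\section{Discussion}
\label{sec-discussion}

The argument is short because it needs only first moments. First-Fit requires control of $Q$ over a whole time interval, and the same quantity $\Delta$ that bounds the distance from equilibrium also bounds the drift. The estimate at one time therefore extends to an interval at the cost of a factor $T$. The use of factorials in $H$ makes the drift inequality valid in all states, including those where some $X_{\bk}$ vanish, so the process never has to be modified near the boundary.

For the system without ranks, Lemmas~\ref{lem-distance} and \ref{lem-imbalance} alone give
\[
\E\|\bX-\bw\|\le C\sqrt r/a_r^3 .
\]
This is $O(\sqrt r)$ under GRAND($aZ$). Under GRAND($Z^p$) it shows that $Q/r\Rightarrow q^*$ for every $p\in(5/6,1)$, whatever the packing constraints; the theorem of \cite{SZ21} assumes $p>1-1/(8\kappa)$.

We do not claim that the range of $p$ or the factor $\log r$ is optimal. For the ranked M/M/$\infty$ queue, $U-r$ is of order $\sqrt{r\log\log r}$ \cite{Al86}. Our bounds deteriorate as the pool of empty servers shrinks, and they say nothing about the conjectured optimality of GRAND($0$) \cite{SZ15}.

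\end{document}
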